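\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\title{A short proof of the Keevash--Sudakov theorem\\ on packing cyclic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Sudakov proved that if every indegree and outdegree of an oriented
graph on $n$ vertices is at least $(1/2-o(1))n$, then it has a packing of
cyclic triangles that misses at most $3$ vertices. Their argument relies on
the R\"odl nibble and the Kim--Vu inequality. We give a short self-contained
proof whose only tools are the inequalities of Markov and Cauchy--Schwarz.
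The main new ingredient is a bound on the number of vertices left uncovered by
the random greedy packing of an arbitrary oriented graph, in terms of its
order and its number of cyclic triangles alone.
\end{abstract}

\section{Introduction}

One of the basic results on packings in graphs is the theorem of Corr\'adi and
Hajnal \cite{CoH}: if $3$ divides $n$, then minimum degree $2n/3$ forces a
graph on $n$ vertices to have a perfect triangle packing, i.e.\ a set of
vertex-disjoint triangles that covers every vertex. A corresponding problem
for \emph{oriented graphs}, the orientations of simple graphs, is to find a
packing by cyclic triangles. Cuckler \cite{C} and Yuster \cite{Y} asked whether
every regular tournament of order divisible by $3$ has a perfect packing of
this kind. Keevash and Sudakov \cite{KS} came within one triangle of a positive
answer, under a much weaker hypothesis, and showed that under their hypothesis
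the last triangle may really be missing.

\begin{theo}[Keevash and Sudakov] \label{triangles}
\mbox{}

(i) There are $c>0$ and $n_0$ such that every oriented graph on $n>n_0$
vertices with all indegrees and outdegrees at least $(1/2-c)n$ has a packing
of cyclic triangles that leaves at most $3$ vertices uncovered.

(ii) For every $n \equiv 3$ mod $18$, some tournament on $n$ vertices has all
indegrees and outdegrees within $1$ of $(n-1)/2$, but no perfect packing of
cyclic triangles.
\end{theo}

Li and Molla \cite{LM} later answered the question of Cuckler and Yuster for
large $n$, and Chen, Lu, Wang and Zhang \cite{CLWZ} extended Theorem
\ref{triangles}(i) to blow-ups of the cyclic triangle. Both papers use Theorem
\ref{triangles}(i) as an input, and the original proof is the only one we know
of. It covers most of the vertices by the R\"odl nibble, in the form of
Pippenger's theorem on matchings in hypergraphs (see \cite{PS}), and deals
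with the rest by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi
\cite{RRS}. The absorbers are triples of triangles. They are found in the first
bite of the nibble by means of the Kim--Vu inequality \cite{KV}, so one needs
the proof of Pippenger's theorem as well as its statement.

In this paper we prove Theorem \ref{triangles} without this machinery.
The \emph{random greedy packing} of an oriented graph is formed by choosing a
cyclic triangle uniformly at random, deleting its vertices, and repeating until
no cyclic triangle is left. Spencer \cite{S} and R\"odl and Thoma \cite{RT}
showed that this procedure can replace the nibble in nearly regular hypergraphs
with small codegrees. Our main observation is that for cyclic triangles it can
be analysed by an induction of a few lines, with no need to keep degrees under
control.

\begin{theo} \label{greedy}
Suppose $G$ is any oriented graph with $n$ vertices and $t$ cyclic triangles.
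Then the number $r$ of vertices left uncovered by the random greedy packing
satisfies
$$\mb{E}\big[(r+3)^6\big] \le (n+3)^6 - (24t)^2.$$
\end{theo}

In the setting of Theorem \ref{triangles}(i), $24t$ is close to $n^3$, so $r$
is likely to be a small fraction of $n$. To finish we follow \cite{KS} in
absorbing four vertices at the price of releasing one. However, we do so by
three separate exchanges, each involving a single triangle of the packing.
Then we only need the packing to contain many members of certain dense families
of triangles, and polynomial concentration is not required.

The next section contains the whole proof, and quotes no result from the papers
above. We end with some brief remarks in section 3.

\medskip

\nib{Notation.} From now on `triangle' means cyclic triangle, and a packing is
a set of vertex-disjoint triangles. We say that $xyz$ is a triangle if these
three vertices span one, in either direction. The outneighbourhood and
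inneighbourhood of $x$ are $N^+(x)$ and $N^-(x)$, with sizes $d^+(x)$ and
$d^-(x)$. The \emph{minimum semidegree} is the least of all the numbers
$d^+(x)$, $d^-(x)$. We let $t(G)$ be the number of triangles in $G$ and $t(x)$
the number that contain $x$. For any vertices $x,y$ we put
$T(x,y)=\{z : xyz \mbox{ is a triangle}\}$ and $t(x,y)=|T(x,y)|$; in particular,
$t(x,y)=0$ if $x$ and $y$ are equal or non-adjacent.

\section{Packing cyclic triangles}

This section has four parts. We begin with two lemmas on counting triangles,
use the first to analyse the random greedy packing and the second to find the
exchanges, and then deduce Theorem \ref{triangles}.

\subsection{Two counting lemmas}

In a regular tournament each vertex lies in about $n^2/8$ triangles. In other
tournaments a vertex may lie in about twice as many, but the following lemma,
which is the key to the proof, says that the root mean square never exceeds
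$n^2/8$.

\begin{lemma} \label{squares}
Every oriented graph on $n$ vertices satisfies $\sum_x t(x)^2 \le n^5/64$.
\end{lemma}

\nib{Proof.}
Adding edges destroys no triangles, so we may assume that the graph is a
tournament. Put
$$s(y)=d^+(y)-\frac{n-1}{2}, \qquad Q=\sum_y s(y)^2, \qquad
f(x)=\sum_{y \in N^+(x)} s(y),$$
and note that $\sum_y s(y)=0$. The triangles through $x$ correspond to the edges
leaving $N^+(x)$. Writing $d=d^+(x)$, we therefore have
$$0 \le t(x) = \sum_{y \in N^+(x)} d^+(y) - \binom{d}{2}
= \frac{d(n-d)}{2}+f(x) \le \frac{n^2}{8}+f(x).$$
Since $d^-(y)=(n-1)/2-s(y)$, we have $\sum_x f(x) = \sum_y d^-(y)s(y) = -Q$.
Also, $2f(x)=\sum_{y \in N^+(x)} s(y) - \sum_{y \notin N^+(x)} s(y)$, so
$f(x)^2 \le nQ/4$ by Cauchy--Schwarz. Hence
$$\sum_x t(x)^2 \le \sum_x \Big(\frac{n^2}{8}+f(x)\Big)^2
\le \frac{n^5}{64} - \frac{n^2Q}{4} + \frac{n^2Q}{4} = \frac{n^5}{64}.
\eqno\Box$$

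\medskip

All that we need from the semidegree condition is contained in the next lemma.
It is a variant of Lemmas 2.1 and 2.2 of \cite{KS}, proved by the same averaging
argument.

\begin{lemma} \label{pairs}
Suppose $0<c \le 1/100$ and $G$ is an oriented graph on $n$ vertices with
minimum semidegree at least $(1/2-c)n$. Then

(i) $t(G) \ge (1-12c)n^3/24$, and

(ii) for every vertex $x$ and every set $S$ of at least $100cn$ vertices, at
least half of the vertices $y \in S$ satisfy $t(x,y) \ge |S|/10$.
\end{lemma}

\nib{Proof.}
Let $Y \sub N^+(x)$ and $y \in Y$. The sets $N^+(y)$ and $N^-(x)$ have size at
least $(1/2-c)n$, and both avoid $Y \sm N^+(y)$. So their intersection, which is
$T(x,y)$, has size at least $|Y \sm N^+(y)|-2cn$. As $Y$ spans at most $|Y|^2/2$
edges, this gives
\begin{equation} \label{average}
\sum_{y \in Y} t(x,y) \ge |Y|\big(|Y|/2-2cn\big).
\end{equation}
By reversing all edges we see that (\ref{average}) also holds for
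$Y \sub N^-(x)$.

Taking $Y=N^+(x)$ gives $t(x) \ge (1/2-c)(1/4-5c/2)n^2 \ge (1-12c)n^2/8$, and
(i) follows by summing over $x$. For (ii), inequality (\ref{average}) shows that
each of $N^+(x)$ and $N^-(x)$ has at most $|S|/5+4cn$ vertices $y$ with
$t(x,y)<|S|/10$. At most $2cn$ vertices lie in neither set, so altogether there
are at most $2|S|/5+10cn \le |S|/2$ such vertices. \qed

\subsection{The random greedy packing}

\nib{Proof of Theorem \ref{greedy}.}
We use induction on $n$. If $t=0$ then $r=n$ and equality holds. Otherwise, let
$G'$ be what remains of $G$ after the first step, and let $Z=t-t(G')$ be the
number of triangles destroyed. A vertex $x$ is deleted with probability $t(x)/t$
and lies in $t(x)$ triangles, so $\mb{E}Z \le \sum_x t(x)^2/t \le n^5/(64t)$ by
Lemma \ref{squares}. Thus
$$\mb{E}\big[t(G')^2\big] \ge t^2 - 2t\,\mb{E}Z \ge t^2 - n^5/32.$$
The later steps form the random greedy packing of $G'$, which has $n-3$
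vertices. Since $24^2/32=18$, the induction hypothesis gives
$$\mb{E}\big[(r+3)^6\big] \le n^6 - 24^2\,\mb{E}\big[t(G')^2\big]
\le n^6+18n^5-(24t)^2 \le (n+3)^6-(24t)^2. \eqno\Box$$

\medskip

We also need to know that the packing takes many triangles from any given dense
family. This already happens in its early steps.

\begin{lemma} \label{hit}
Suppose $\beta>0$ and $\mc{F}$ is a family of at least $\beta n^3$ triangles in
an oriented graph on $n$ vertices. Then the number $X$ of members of $\mc{F}$ in
the random greedy packing satisfies
$\mb{P}(X \le \beta^2 n/2) \le (2/e)^{\beta^2 n/2}$.
\end{lemma}

\nib{Proof.}
Before each of the first $k=\lceil \beta n/3 \rceil$ steps, fewer than $\beta n$
vertices have been deleted. Each of them lies in at most $n^2/2$ triangles, so
at least $\beta n^3/2$ members of $\mc{F}$ survive, among at most $n^3/6$
triangles in all. Whatever the earlier choices, the step therefore takes place,
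and selects a member of $\mc{F}$ with probability at least $3\beta$. It follows
that $\mb{E}[2^{-X}] \le (1-3\beta/2)^k \le e^{-\beta^2 n/2}$. Now apply
Markov's inequality to $2^{-X}$. \qed

\subsection{The exchanges}

Call a pair of vertices $xy$ \emph{good} if $t(x,y) \ge n/1000$. We use two
kinds of families of triangles, which together do the job of the absorbing
triples of \cite{KS}.

\begin{itemize}
\item For any vertices $x,y$, let $\mc{A}(x,y)$ consist of the triangles that
can be labelled $abz$ so that $aby$ is a triangle and $xz$ is good.
\item For any good pairs $xy$ and $uv$, let $\mc{B}(xy,uv)$ consist of the
triangles that can be labelled $abz$ so that $xya$ and $uvb$ are triangles.
\end{itemize}

\noindent
To see their purpose, suppose that $x,y,u,v$ are distinct vertices not covered
by some packing. If the packing has a triangle $abz \in \mc{A}(x,y)$, we can
exchange it for $aby$. This replaces the uncovered pair $xy$ by the good pair
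$xz$. If $xy$ and $uv$ are both good and the packing has a triangle
$abz \in \mc{B}(xy,uv)$, we can exchange it for $xya$ and $uvb$. This enlarges
the packing.

\begin{lemma} \label{dense}
Suppose $0<c \le 10^{-5}$ and $G$ is an oriented graph on $n$ vertices with
minimum semidegree at least $(1/2-c)n$. Then each of the families $\mc{A}(x,y)$
and $\mc{B}(xy,uv)$ has at least $10^{-12}n^3$ members.
\end{lemma}

\nib{Proof.}
We make repeated use of Lemma \ref{pairs}(ii), which applies to every set of at
least $n/1000$ vertices. For $\mc{A}(x,y)$, there are at least $n/2$ choices of
$a \in V(G)$ with $t(y,a) \ge n/10$, then at least $n/20$ choices of
$b \in T(y,a)$ with $t(a,b) \ge n/100$, and then at least $n/200$ choices of
$z \in T(a,b)$ with $t(x,z) \ge n/1000$.

For $\mc{B}(xy,uv)$, there are at least $n/1000$ choices of $a \in T(x,y)$, then
at least $n/2000$ choices of $b \in T(u,v)$ with $t(a,b) \ge n/10^4$, and then
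at least $n/10^4$ choices of $z \in T(a,b)$.

In both cases we obtain at least $n^3/(2 \cdot 10^{10})$ ordered triples
$(a,b,z)$, and each triangle arises from at most $6$ of them. \qed

\subsection{Proof of Theorem \ref{triangles}}

(i) Set $\beta=10^{-12}$ and $c=10^{-150}$. Let $n$ be large and let $G$ be an
oriented graph on $n$ vertices with minimum semidegree at least $(1/2-c)n$.
Let $M$ be its random greedy packing and $r$ the number of vertices that $M$
leaves uncovered. By Theorem \ref{greedy} and Lemma \ref{pairs}(i),
$$\mb{E}[r^6] \le (n+3)^6-(1-24c)n^6 \le 32cn^6.$$
By Markov's inequality, with probability at least $1/2$ we have
$r \le 2c^{1/6}n < \beta^2 n/2$. By Lemmas \ref{hit} and \ref{dense}, the
probability that one of the families $\mc{A}(x,y)$, $\mc{B}(xy,uv)$ has at most
$\beta^2 n/2$ members in $M$ is at most $(n^2+n^4)(2/e)^{\beta^2 n/2}<1/2$.
So we can fix $M$ such that every one of these families has more than $r$
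members in $M$.

Starting from $M$, we repeat the following round for as long as there are four
uncovered vertices $x,y,u,v$. Exchange a triangle of $\mc{A}(x,y)$, and then a
triangle of $\mc{A}(u,v)$, to obtain two disjoint uncovered good pairs $xy'$ and
$uv'$. Then exchange a triangle of $\mc{B}(xy',uv')$ to enlarge the packing.

Each round discards three triangles and reduces the number of uncovered vertices
by three, so the number of triangles discarded never exceeds $r$. Hence every
family always has a member in the current packing, and all the exchanges can be
made. When we stop, at most $3$ vertices are uncovered.

\medskip

\noindent
(ii) Here we use the construction of \cite{KS} unchanged. For odd $m$ there is
a regular tournament on $\mb{Z}_m$, in which $i$ sends edges to
$i+1,\dots,i+(m-1)/2$. Deleting a vertex gives a tournament of even order with
$d^+-d^-=\pm 1$ at every vertex. Given $n=18k+3$, place such tournaments on
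disjoint sets $V_0,V_1,V_2$ of sizes $6k,6k+1,6k+2$, and add all edges from
$V_0$ to $V_1$, from $V_1$ to $V_2$ and from $V_2$ to $V_0$. Then $d^+-d^-$
equals $2$ on $V_1$, and $0$ or $-2$ on $V_0 \cup V_2$, so the degrees are as
required. No triangle has exactly two vertices in one class, as its third vertex
would send edges to both or receive edges from both. So the numbers of vertices
that a packing covers in the three classes are congruent mod $3$. The sizes of
the classes are not, so no packing is perfect. \qed

\section{Concluding remarks}

By Cauchy--Schwarz, Lemma \ref{squares} implies the bound $t(G) \le n^3/24$,
which goes back to Kendall and Babington Smith \cite{KB}. In the terminology of
Fox, Himwich, Mani and Zhou \cite{FHMZ}, the lemma says that the oriented graph
formed by two triangles with one common vertex is tournament anti-Sidorenko.
We are not aware of an earlier statement of this fact.

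Theorem \ref{greedy} shows that any oriented graph with $(1-o(1))n^3/24$
triangles has a packing covering $(1-o(1))n$ vertices. The constant $1/24$
cannot be lowered, as one sees by adding isolated vertices to a regular
tournament. Randomness is not needed for this statement: if we always choose a
triangle that meets the fewest remaining triangles, the same induction gives
$(r+3)^6 \le (n+3)^6-(24t)^2$.

We have not tried to optimise the constant $c$ in Theorem \ref{triangles}(i).
A construction in \cite{KS} shows that it cannot exceed $1/18$, and it would be
interesting to know its best value (see also \cite{LM}). Keevash and Sudakov
also proved results on packing longer cycles of prescribed lengths, using the
regularity and blow-up lemmas. We have not considered those results here.

\end{document}
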